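\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\iso}{\cong}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Counting cohomology classes of $\Gamma_{2,s}$\\ with three dihedral groups}
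\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The groups $\Gamma_{n,s}$ of self-homotopy equivalences of a rank $n$ graph
with $s$ leaves supply the pieces from which Conant, Hatcher, Kassabov and
Vogtmann assemble homology classes of $\Out(F_n)$ and $\Aut(F_n)$. Their main
calculation expresses the rational cohomology of $\Gamma_{2,s}$, as a
representation of the symmetric group, in terms of modular forms. We give a
short elementary proof of this result which uses neither a spectral sequence
nor the Eichler--Shimura isomorphism. A single Mayer--Vietoris sequence reduces
the problem to counting the multiples of $1$, $2$ and $3$ in an interval.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give an elementary calculation of the cohomology of the groups
$\Gamma_{2,s}$, together with the action of the symmetric group $\SG_s$.
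Coefficients are constant and lie in a field $\F$ of characteristic zero.

We begin with some background. The sequence
$\Gamma_{n,0},\Gamma_{n,1},\Gamma_{n,2},\dots$ starts with $\Out(F_n)$ and
$\Aut(F_n)$, and its general term is the group of self-homotopy equivalences of
a rank $n$ graph relative to $s$ leaves. Conant, Hatcher, Kassabov and
Vogtmann~\cite{CHKV} showed that gluing graphs along leaves produces the Morita
and Eisenstein classes from classes of ranks one and two. Their work rests on a
complete determination of the $\SG_s$-modules $H^i(\Gamma_{n,s})$ for
$n\leq 2$. Ranks zero and one are immediate, and the substance is the rank two
case~\cite[Theorem 2.10]{CHKV}, which is Theorem~\ref{thm:main} below. In odd
degrees the multiplicities in the answer are alternately dimensions of spaces
of cusp forms and of spaces of all modular forms for $\SL_2(\Z)$. This
calculation has since been used in work on representation
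stability~\cite{Saied} and on graph complexes~\cite{CW}.

The proof in~\cite{CHKV} applies the Leray--Serre spectral sequence to the
extension
$$
1\longrightarrow F_2^{\,s}\longrightarrow \Gamma_{2,s}\longrightarrow
\GL_2(\Z)\longrightarrow 1
$$
and decomposes the coefficients by Schur--Weyl duality. This leaves the groups
$H^1\big(\GL_2(\Z);\Sym^k\F^2\otimes{\det}^j\big)$. As in the earlier
paper~\cite{CKV}, these are obtained from the Eichler--Shimura isomorphism for
$\SL_2(\Z)$ and the way it interacts with matrices of determinant $-1$. An
algebraic substitute for this analytic step is known. One can use the formula
for the Euler characteristic as a sum over conjugacy classes of torsion
elements, weighted by orbifold Euler characteristics of centralizers, and then
tabulate the result according to $k$ modulo $12$. See Horozov~\cite{Horozov}
and Bajpai, Harder, Horozov and Moya Giusti~\cite{BHHM}.

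Our proof works with $\Gamma_{2,s}$ itself and never forms the cohomology of
$\GL_2(\Z)$. There are two steps. First, $\GL_2(\Z)$ is an amalgam of dihedral
groups of orders $8$ and $12$ over one of order $4$, so $\Gamma_{2,s}$ is the
amalgam of their preimages. All three dihedral groups contain $-I$, which
forces the cohomology of the preimages to vanish in odd degrees. The even and
odd cohomology of $\Gamma_{2,s}$ are therefore the kernel and cokernel of one
explicit linear map. Second, the dihedral group of order $4r$ acts on binary
forms of degree $2d$ by permuting and rescaling suitable monomials, so one sees
by inspection that its invariants have dimension $\fl{d/r}$ or $\fl{d/r}+1$,
depending on the twist by the determinant. The cokernel is then governed by the
number
$$
\fl{d/1}-\fl{d/2}-\fl{d/3},
$$
and this is also the number of monomials $E_4^aE_6^b$ of weight $2d+2$. No
spectral sequence, period integral, classification of torsion elements or
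division into residue classes is needed. The only ingredient from the theory of
modular forms is the dimension of the spaces named in the statement.

The tools are all standard, and our contribution is the short route through
them. The use of the extension above and the decomposition of $H^*(F_2^{\,s})$
are taken from~\cite{CHKV}, and we include proofs of both. Computing the
cohomology of the modular group from its action on a tree is a classical
technique~\cite{Trees,Brown}, which provides the dimension count in some proofs
of the Eichler--Shimura theorem; see for example~\cite{Wiese}. The amalgam has
been pulled back to extensions before, by Krylov~\cite{Krylov} to compute $H^2$
of the Jacobi group by a Mayer--Vietoris sequence, and by Metaftsis and
Prassidis~\cite{MP} to study the $K$-theory of
$F_2\rtimes\Aut(F_2)\iso\Gamma_{2,2}$. The dihedral group of order $12$ also
appears in related genus two calculations in~\cite{BCGY,CW}.

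Section~\ref{sec:groups} describes the groups and the amalgam.
Section~\ref{sec:cohomology} contains the calculation, including the easy
ranks zero and one. In Section~\ref{sec:table} we deduce a closed formula for
the Betti numbers and list some values.

\section{Structure of the groups $\Gamma_{n,s}$}
\label{sec:groups}

\subsection{Definitions}

Let $R$ be a wedge of $n$ circles with vertex $v$, so that $\pi_1(R,v)=F_n$.
Form a graph $X$ by adding vertices $x_1,\dots,x_s$ and an edge $e_k$ from each
$x_k$ to $v$. The group $\Gamma_{n,s}$ consists of the homotopy equivalences
$X\to X$ which fix every $x_k$, taken up to homotopy relative to these points.
The group $\SG_s$ acts on $X$ by permuting the edges $e_k$. Hence it acts on
$\Gamma_{n,s}$ by conjugation, and so on $H^*(\Gamma_{n,s})$.

\subsection{Forgetting the leaves}

The action on the fundamental group defines a homomorphism
$\pi\colon\Gamma_{n,s}\to\Out(F_n)$. It is constant on $\SG_s$-orbits, because
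$\SG_s$ fixes $R$.

\begin{lemma}
\label{lem:extension}
The map $\pi$ is onto, and its kernel is $F_n^{\,s}$ modulo the diagonal image
of the center of $F_n$. The group $\SG_s$ permutes the factors of $F_n^{\,s}$,
and the outer action of $\Out(F_n)$ is the diagonal one.
\end{lemma}

\begin{proof}
Any $\varphi\in\Aut(F_n)$ is realized by a based map of $R$, which we extend by
the identity on the edges $e_k$. Thus $\pi$ is onto. For
$w=(w_1,\dots,w_s)\in F_n^{\,s}$ let $f_w$ be the identity on $R$ and send
$e_k$ to the path $e_kw_k$. Then $w\mapsto[f_w]$ is an $\SG_s$-equivariant
homomorphism to $\ker\pi$, and
$\varphi f_w\varphi^{-1}\simeq f_{(\varphi(w_1),\dots,\varphi(w_s))}$.

If $[f]\in\ker\pi$, then $f|_R$ is homotopic to the inclusion. Extending this
homotopy over $X$ with the $x_k$ held fixed shows that $[f]=[f_w]$ for some
$w$. Now suppose there is a homotopy from the identity to $f_w$ fixing the
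$x_k$, and let $g\in F_n$ be the loop traced by $v$. Restricting the homotopy
to $R$ shows that $g$ is central, and restricting it to $e_k$ shows that
$w_k=g$. Conversely, the center is nontrivial only if $n=1$, and then rotating
the circle $R$ gives such a homotopy for every $g$.
\end{proof}

\subsection{An amalgam in rank two}
\label{subsec:amalgam}

By Nielsen's theorem~\cite{Nielsen}, abelianization identifies $\Out(F_2)$ with
$\GL_2(\Z)$. Consider the matrices
$$
\rho_1=\mat{-1}{0}{0}{-1},\qquad \rho_2=\mat{0}{-1}{1}{0},\qquad
\rho_3=\mat{0}{-1}{1}{1},\qquad \tau=\mat{0}{1}{1}{0}.
$$
The eigenvalues of $\rho_r$ are $e^{\pm\pi i/r}$, and
$\tau\rho_r\tau=\rho_r^{-1}$. Thus $\Delta_r=\langle\rho_r,\tau\rangle$ is
dihedral of order $4r$ and contains $\rho_r^{\,r}=-I$. We use the classical
decomposition
$\SL_2(\Z)=\langle\rho_2\rangle*_{\langle\rho_1\rangle}\langle\rho_3\rangle$
\cite[I.4.2]{Trees}. Since $\GL_2(\Z)=\SL_2(\Z)\rtimes\langle\tau\rangle$,
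adjoining $\tau$ to the corresponding presentation gives
$\GL_2(\Z)=\Delta_2*_{\Delta_1}\Delta_3$.

The group $\Gamma_{2,s}$ acts through $\pi$ on the tree of this amalgam, with
an edge as fundamental domain. It is therefore the amalgam of the two vertex
stabilizers over the edge stabilizer~\cite[I.4.1]{Trees}:
\begin{equation}
\label{eq:amalgam}
\Gamma_{2,s}=G_2*_{G_1}G_3,\qquad\text{where } G_r=\pi^{-1}(\Delta_r).
\end{equation}
Each $G_r$ is preserved by $\SG_s$. By Lemma~\ref{lem:extension} it contains
$F_2^{\,s}$ as a normal subgroup with quotient $\Delta_r$.

\section{Cohomology in ranks at most two}
\label{sec:cohomology}

We have $H^i(G;\F)=\mathrm{Hom}_\Q\big(H_i(G;\Q),\F\big)$ for any group $G$,
and the irreducible representations of $\SG_s$ are defined over $\Q$. The
multiplicities we are computing are therefore independent of $\F$, and in the
proofs we take $\F=\C$. We will use the following standard consequence of the
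transfer~\cite[III.10]{Brown}: if $N$ is normal of finite index in $G$, then
restriction is an isomorphism
\begin{equation}
\label{eq:transfer}
H^*(G)\iso H^*(N)^{G/N}.
\end{equation}

\subsection{Some representation theory}

We follow the notation of~\cite{CHKV}. Thus $P_\lambda$ is the irreducible
representation of a symmetric group indexed by the partition $\lambda$, and
$P\circ Q$ is the representation of $\SG_{a+b}$ induced from the representation
$P\otimes Q$ of $\SG_a\times\SG_b$. Tensoring with the sign representation
$\alt$ transposes $\lambda$. For a $2$-dimensional vector space $V$,
Schur--Weyl duality~\cite[Lecture 6]{FH} is the isomorphism of
$\GL(V)\times\SG_q$-modules
\begin{equation}
\label{eq:SW}
V^{\otimes q}\iso\bigoplus_{0\leq j\leq q/2}
\big(\Sym^{q-2j}V\otimes{\det}^j\big)\otimes P_{(q-j,j)}.
\end{equation}
(The factor in parentheses is the Schur functor of shape $(q-j,j)$, since both
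have character $\sum_{k=j}^{q-j}t_1^kt_2^{q-k}$.)

Put $\h=H^1(F_2)$ and define the $\GL_2(\Z)$-modules
$$
U_{d,j}=\Sym^{2d}\h\otimes{\det}^j .
$$
In other words, $U_{d,j}$ is the space of binary forms of degree $2d$, with the
action by substitution multiplied by ${\det}^j$.

\begin{lemma}
\label{lem:kunneth}
The group $H^q(F_2^{\,s})$ vanishes for $q>s$, and $-I$ acts on it by $(-1)^q$.
For $2m\leq s$ there is an isomorphism of $\GL_2(\Z)\times\SG_s$-modules
$$
H^{2m}(F_2^{\,s})\iso\bigoplus_{j=0}^m U_{m-j,j}\otimes
\big(P_{(2^j,1^{2m-2j})}\circ P_{(s-2m)}\big).
$$
\end{lemma}

\begin{proof}
By the K\"unneth formula $H^q(F_2^{\,s})$ has one summand $\h^{\otimes q}$ for
each $q$-element subset of $\{1,\dots,s\}$. This proves the first sentence.
Classes of degree one anticommute, so the sum is
$(\h^{\otimes q}\otimes\alt)\circ P_{(s-q)}$. Now apply~\eqref{eq:SW}.
\end{proof}

\subsection{Ranks zero and one}

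Here we have nothing to add to the argument of~\cite{CHKV}, which we recall for
completeness. By Lemma~\ref{lem:extension} the group $\Gamma_{0,s}$ is trivial
and $\Gamma_{1,0}$ has order two. For $s\geq1$ the group $\Gamma_{1,s}$
contains $\Z^s/\Z$ with index two, and the quotient acts by $-1$.
By~\eqref{eq:transfer}, $H^i(\Gamma_{1,s})$ is then
$\bigwedge^i(\F^s/\F)\iso P_{(s-i,1^i)}$ for even $i<s$
(see~\cite[Exercise 4.6]{FH}), and is zero otherwise.

\subsection{The Mayer--Vietoris sequence}

For a $\GL_2(\Z)$-module $U$ define
$$
\partial_U\colon U^{\Delta_2}\oplus U^{\Delta_3}\longrightarrow U^{\Delta_1},
\qquad (u,u')\longmapsto u-u'.
$$

\begin{proposition}
\label{prop:MV}
Let $A=H^{2m}(F_2^{\,s})$. There is an exact sequence of $\SG_s$-modules
$$
0\longrightarrow H^{2m}(\Gamma_{2,s})\longrightarrow
A^{\Delta_2}\oplus A^{\Delta_3}\xrightarrow{\ \partial_A\ }A^{\Delta_1}
\longrightarrow H^{2m+1}(\Gamma_{2,s})\longrightarrow 0.
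$$
\end{proposition}

\begin{proof}
The amalgam~\eqref{eq:amalgam} has a Mayer--Vietoris
sequence~\cite[VII.9]{Brown}
$$
\cdots\to H^{q-1}(G_1)\to H^q(\Gamma_{2,s})\to H^q(G_2)\oplus H^q(G_3)\to
H^q(G_1)\to H^{q+1}(\Gamma_{2,s})\to\cdots .
$$
It is $\SG_s$-equivariant by naturality, since $\SG_s$ preserves each $G_r$.
By~\eqref{eq:transfer} we have $H^q(G_r)=H^q(F_2^{\,s})^{\Delta_r}$, and the
restriction maps to $G_1$ become inclusions. For odd $q$ these groups vanish,
because $-I\in\Delta_r$ acts by $-1$. Now take $q=2m$.
\end{proof}

\subsection{Modular forms}

Write $\mathcal M_k$ for the modular forms of weight $k$ for $\SL_2(\Z)$ and
$\mathcal S_k$ for the cusp forms. The monomials $E_4^aE_6^b$ with $4a+6b=k$
are a basis of $\mathcal M_k$, and $\mathcal S_k$ has codimension one in
$\mathcal M_k$ for even $k\geq4$~\cite[VII.3.2]{Course}. Over a general field
$\F$ we take the $\F$-span of the same monomials.

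The integer solutions of $4a+6b=2d+2$ are $(a,b)=(3t-d-1,\ d+1-2t)$ for
$t\in\Z$, and both entries are nonnegative exactly when $d/3<t\leq(d+1)/2$.
Since $\fl{(d+1)/2}=d-\fl{d/2}$, we obtain
\begin{equation}
\label{eq:dimM}
\dim\mathcal M_{2d+2}=d-\fl{d/2}-\fl{d/3}\qquad\text{for } d\geq0.
\end{equation}

\subsection{Rank two}

It remains to find the kernel and cokernel of $\partial_U$ when $U=U_{d,j}$.

\begin{lemma}
\label{lem:count}
Let $U=U_{d,j}$, and put $\varepsilon=1$ if $j$ is even and $\varepsilon=0$ if
$j$ is odd.
\begin{enumerate}
\item For $r=1,2,3$ we have $\dim U^{\Delta_r}=\fl{d/r}+\varepsilon$.
\item If $d=0$, then $\partial_U$ is onto and its kernel has dimension
$\varepsilon$.
\item If $d>0$, then $\partial_U$ is injective and its cokernel has dimension
$\dim\mathcal M_{2d+2}-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=e^{\pi i/r}$. There is a basis $z,w$ of $\h$, interchanged by
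$\tau$, with $\rho_rz=\zeta z$ and $\rho_rw=\zeta^{-1}w$. Indeed, for $r=1$ the
standard basis will do, and for $r=2,3$ we can take any $\zeta$-eigenvector $z$
and put $w=\tau z$. The monomials $u_k=z^{d+k}w^{d-k}$ with $-d\leq k\leq d$
are a basis of $U$, and
$$
\rho_ru_k=e^{2\pi ik/r}u_k,\qquad \tau u_k=(-1)^ju_{-k}.
$$
A basis of $U^{\Delta_r}$ therefore consists of the elements
$u_k+(-1)^ju_{-k}$, where $k$ runs over the multiples of $r$ in
$\{1,\dots,d\}$, together with $u_0$ when $j$ is even. This proves (1). If
$d=0$ the three spaces of invariants coincide, which gives (2).

Since $\Delta_2$ and $\Delta_3$ generate $\GL_2(\Z)$, the kernel of
$\partial_U$ is isomorphic to $U^{\GL_2(\Z)}$. A form $f$ in this space
satisfies $f(x+ty,y)=f(x,y)=f(x,y+tx)$ for all integers $t$. Being polynomial
identities in $t$, these hold for all $t\in\C$, so $f$ is constant. Hence
$\partial_U$ is injective when $d>0$, and by (1) its cokernel has dimension
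$$
(d+\varepsilon)-(\fl{d/2}+\varepsilon)-(\fl{d/3}+\varepsilon).
$$
By~\eqref{eq:dimM} this equals $\dim\mathcal M_{2d+2}-\varepsilon$.
\end{proof}

We can now read off the theorem of Conant, Hatcher, Kassabov and Vogtmann.

\begin{theorem}[{\cite[Theorem 2.10]{CHKV}}]
\label{thm:main}
For all $s\geq0$ there are isomorphisms of $\SG_s$-modules
$$
H^i(\Gamma_{2,s})\iso
\begin{cases}
P_{(2^{2m})}\circ P_{(s-4m)}&\text{if } i=4m\leq s,\\
W_{2m}\circ P_{(s-2m)}&\text{if } i=2m+1\leq s+1,\\
0&\text{otherwise.}
\end{cases}
$$
Here
$$
W_{2m}=\bigoplus_{0\leq j<m}\mathcal X_{2m,j}\otimes P_{(2^j,1^{2m-2j})},
\qquad
\mathcal X_{2m,j}=
\begin{cases}
\mathcal S_{2m+2-2j}&\text{if $j$ is even,}\\
\mathcal M_{2m+2-2j}&\text{if $j$ is odd,}
\end{cases}
$$
and $\SG_{2m}$ acts trivially on $\mathcal X_{2m,j}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:MV}, the modules $H^{2m}(\Gamma_{2,s})$ and
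$H^{2m+1}(\Gamma_{2,s})$ are the kernel and cokernel of $\partial_A$. If $2m>s$
then $A=0$ and both vanish. Otherwise Lemma~\ref{lem:kunneth} writes
$\partial_A$ as the direct sum, over $0\leq j\leq m$, of the maps
$\partial_{U_{m-j,j}}$ tensored with the identity of
$P_{(2^j,1^{2m-2j})}\circ P_{(s-2m)}$. Apply Lemma~\ref{lem:count} with
$d=m-j$. The summand $j=m$ contributes only to the kernel, where it gives
$P_{(2^m)}\circ P_{(s-2m)}$ if $m$ is even and zero if $m$ is odd. A summand
with $j<m$ contributes only to the cokernel, with multiplicity
$\dim\mathcal M_{2m+2-2j}-\varepsilon=\dim\mathcal X_{2m,j}$.
\end{proof}

\begin{remark}
The alternation between $\mathcal S$ and $\mathcal M$ comes from the single
monomial $u_0=(zw)^d$, which is fixed by $\tau$ only for even $j$.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:main} the spaces $\mathcal X_{2m,j}$ serve as multiplicity
spaces, and our proof realizes them concretely as the quotients
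$U^{\Delta_1}/(U^{\Delta_2}+U^{\Delta_3})$ for $U=U_{m-j,j}$. It does not
attach a preferred class to an individual modular form. The Eichler--Shimura
map does this over $\C$, but the theorem does not require it.
\end{remark}

\section{Table of dimensions}
\label{sec:table}

Proposition~\ref{prop:MV} also gives the Betti numbers in closed form, with no
reference to modular forms.

\begin{corollary}
Let $c_m=\frac1{m+1}\binom{2m}m$ for even $m$ and $c_m=0$ for odd $m$. For
$m\geq1$,
$$
\dim H^{2m}(\Gamma_{2,s})=\binom s{2m}c_m,\qquad
\dim H^{2m+1}(\Gamma_{2,s})=\binom s{2m}\Big(c_m+\frac{4^{m-1}-1}3\Big).
$$
\end{corollary}

\begin{proof}
The first formula, which is noted in~\cite{CHKV}, follows from
Theorem~\ref{thm:main} and the hook length formula. On $\h^{\otimes 2m}$ the
elements $\pm I$ have trace $4^m$, the four elements of order $3$ or $6$ in
$\Delta_3$ have trace $1$, and all other elements of the groups $\Delta_r$ have
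trace $0$. Averaging, we find that the invariants of $\Delta_1$, $\Delta_2$ and
$\Delta_3$ have dimensions $4^m/2$, $4^m/4$ and $(4^m+2)/6$. Since $A$ is a sum
of $\binom s{2m}$ copies of $\h^{\otimes 2m}$, the second formula follows from
Proposition~\ref{prop:MV}.
\end{proof}

Table~\ref{tbl:dims} lists the dimensions of the terms in
Proposition~\ref{prop:MV} when $s=2m$. For general $s$ one multiplies by
$\binom s{2m}$. The outer columns agree with the values found in~\cite{CHKV}.

\begin{table}[ht]
$$
\begin{array}{c|ccccc}
s=2m&H^{2m}(\Gamma_{2,s})&A^{\Delta_2}&A^{\Delta_3}&A^{\Delta_1}
&H^{2m+1}(\Gamma_{2,s})\\
\hline
2&0&1&1&2&0\\
4&2&4&3&8&3\\
6&0&16&11&32&5\\
8&14&64&43&128&35\\
10&0&256&171&512&85
\end{array}
$$
\caption{Dimensions in the four-term exact sequence for $s=2m\leq10$}
\label{tbl:dims}
\end{table}

\end{document}
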